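# Recovering the valued field from a group of infinitesimals by differentiating words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bays and Peterzil proved that the infinitesimal subgroup of a simple compact Lie group is bi-interpretable with a real closed valued field. We give a short proof using Tarski's transfer principle, calculus, and Burnside's theorem on matrix algebras. The group can express that two word maps have the same derivative at the identity, and the derivatives of a single word fill out the ring of infinitesimal matrices. The proof uses no root systems, no reduction to SO(3), and no o-minimal trichotomy. It also applies to non-compact absolutely simple groups.

## 1. Introduction

Let $R$ be a proper real closed extension of $\mathbb R$. Let $\mathcal O$ be its ring of finite elements, $\mathfrak m\neq 0$ the ideal of infinitesimals, and $\operatorname{st}:\mathcal O\to\mathbb R$ the standard part map. The *infinitesimal subgroup* of a semialgebraic group $G\le \mathrm{GL}_d(\mathbb R)$ is
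$$\Gamma=G(R)\cap\bigl(1+M_d(\mathfrak m)\bigr).$$
For compact $G$ this is the group $G^{00}(R)$ of [BP]. We regard $\Gamma$ as a pure group and write $(R,\mathcal O)$ for the valued field. Definability always allows parameters.

**Theorem.** *Let $G\le \mathrm{GL}_d(\mathbb R)$ be a simple compact Lie group or, more generally, a closed connected semialgebraic subgroup whose Lie algebra $\mathfrak g$ has simple complexification. Then:*

1. *A subset of $\Gamma^k$ is definable in $\Gamma$ if and only if it is definable in $(R,\mathcal O)$.*
2. *The inclusion $\iota:\Gamma\to R^{d^2}$ extends to a bi-interpretation $(\iota,\theta)$ between $\Gamma$ and $(R,\mathcal O)$. Here $\theta$ is a definition of $(R,\mathcal O)$ in $\Gamma$, that is, an interpretation without quotients.*

As in [BP], a Lie group is *simple* if it is connected and its Lie algebra is simple. We recall why simple compact groups satisfy the more general hypothesis. They are algebraic by Chevalley's theorem [OV, Theorem 3.4.5]. If $\mathfrak a$ were a proper nonzero ideal of $\mathfrak g_{\mathbb C}$, simplicity of $\mathfrak g$ would give $\mathfrak g_{\mathbb C}=\mathfrak a\oplus\bar{\mathfrak a}$, so $\mathfrak g\cong\mathfrak a$ would be a complex Lie algebra. Its real Killing form would satisfy $\kappa(iX,iX)=-\kappa(X,X)$, whereas this form is negative definite.

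### Previous work

Nesin and Pillay [NP] proved that a centreless simple compact Lie group is bi-interpretable with the real field. Peterzil, Pillay and Starchenko [PPS] extended this to definably simple groups in o-minimal structures.

The compact case of the theorem above is the main result of Bays and Peterzil [BP, Theorem 1.1], and theirs is the only earlier proof I know. It has four stages:

- Root spaces and double centralisers give a definable copy of $\mathrm{SO}_3^{00}$ in $\Gamma$.
- Products of conjugacy classes give a definable ordered interval in that copy.
- The o-minimal trichotomy theorem [PS] produces a field on a subinterval.
- The classification of definable fields [OPP] identifies this field with $R$, and the adjoint representation over it gives the bi-interpretation.

### What is new

We replace these stages by a direct interpretation of the ring $M_n(\mathfrak m)$, where $n=\dim G$. Its elements are word maps $\Gamma\to\Gamma$ modulo equality of derivatives at $1$. Addition is pointwise multiplication of words, and multiplication is composition. The commutator word $x\mapsto gxg^{-1}x^{-1}$ represents $\operatorname{Ad}g-I$. This one construction therefore supplies the field, the valuation, and coordinates on the group.

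Besides basic Lie theory, the inverse function theorem and Taylor's formula, the proof uses two classical results.

- **Transfer** (Tarski; see [BCR, Chapter 5]). The ordered field $R$ is an elementary extension of $\mathbb R$.
- **Burnside's theorem** (see [L, Chapter XVII, §3]). A unital subalgebra of $M_n(\mathbb C)$ acting irreducibly on $\mathbb C^n$ is all of $M_n(\mathbb C)$.

The proof occupies §§2–5 and uses no result of [BP]. In §6 we show that it also gives their description of the isomorphisms between infinitesimal subgroups.

Three ideas are borrowed. Producing neighbourhoods of the identity from products of conjugates goes back to van der Waerden [vdW]. Building a field from tangency classes of curves is familiar from work on Zilber's trichotomy, including [PS]. Using the adjoint representation as a system of coordinates follows [PPS] and [BP].

## 2. Calculus on $\Gamma$

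Real semialgebraic sets and maps are extended to $R$ by their defining formulas. This includes the Euclidean norm $\|\cdot\|$. We write $O(r)$ for a scalar or matrix with entries in $r\mathcal O$. For $x\in G(R)$, put $|x|=\|x-1\|$.

If $p$ is a real point of a real semialgebraic set $M$, let
$$\mu(p)=\{u\in M(R):\|u-p\|\in\mathfrak m\}.$$
For $M=G$ we have $\mu(1)=\Gamma$. A map $f$ is *open at $p$* if it sends every neighbourhood of $p$ to a neighbourhood of $f(p)$. A submersion at $p$ has this property.

**Lemma 1.** *Let $f:M\to M'$ be a continuous semialgebraic map over $\mathbb R$, and let $p\in M$. If $f$ is injective near $p$, then it is injective on $\mu(p)$. If $f$ is open at $p$, then $f(\mu(p))=\mu(f(p))$.*

*Proof.* The first assertion and the inclusion $f(\mu(p))\subseteq\mu(f(p))$ follow directly by transfer. Let $q\in\mu(f(p))$. By openness and transfer, the semialgebraic set
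$$\{\|u-p\|:u\in M(R),\ f(u)=q\}$$
has elements below every positive real number. Its infimum, which exists by transfer, therefore lies in $\mathfrak m$. Adding a positive infinitesimal to the infimum gives an element of $\mathfrak m$ that is not a lower bound. So $q$ has a preimage in $\mu(p)$. ∎

**A chart.** Fix a basis of $\mathfrak g$, identifying $\operatorname{End}(\mathfrak g)$ with $M_n(\mathbb R)$. Let $\mathfrak g(\mathfrak m)$ be the set of vectors in $\mathfrak g\otimes R$ with infinitesimal coordinates. Let $\pi:M_d(\mathbb R)\to\mathfrak g$ be the orthogonal projection, and put
$$\ell(x)=\pi(x-1).$$
The derivative of $\ell:G\to\mathfrak g$ at $1$ is the identity. By Lemma 1, $\ell:\Gamma\to\mathfrak g(\mathfrak m)$ is a bijection.

**Words.** By a *word* $w_a(x)$ we mean a group word in $x$ and $a=(a_1,\dots,a_k)$ that becomes trivial when $x=1$. Since $G$ is connected and $\mathfrak g=[\mathfrak g,\mathfrak g]$, we have $G\le\mathrm{SL}_d(\mathbb R)$. Replacing inverses by adjugates, we may thus regard every word as a polynomial in the entries of $a$ and $x$.

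For $a\in G^k$, let $\partial w_a\in\operatorname{End}(\mathfrak g)$ be the derivative at $1$ of $w_a:G\to G$. It is polynomial in $a$, so it is also defined for $a\in G(R)^k$. The chain rule and transfer give
$$
\begin{gathered}
\partial(vw)=\partial v+\partial w,\qquad \partial(w^{-1})=-\partial w,\\
\partial(v\circ w)=\partial v\,\partial w,\qquad \partial(gxg^{-1})=\operatorname{Ad}g,
\end{gathered}
\tag{1}
$$
where products and inverses of words are taken pointwise.

Taylor's formula in the chart $\ell$ gives a real constant $C$ such that
$$\|w_a(x)-1-(\partial w_a)\ell(x)\|\le C\|\ell(x)\|^2\le C|x|^2$$
for all $(a,x)$ in a real neighbourhood of the identity of $G^{k+1}$. By transfer,
$$w_a(x)=1+(\partial w_a)\ell(x)+O(|x|^2)\qquad(a\in\Gamma^k,\ x\in\Gamma).\tag{2}$$
Taking $w(x)=x$, we obtain, for $1\ne x\in\Gamma$,
$$x=1+\ell(x)+O(|x|^2),\qquad \operatorname{st}\bigl(\|\ell(x)\|/|x|\bigr)=1.\tag{3}$$

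## 3. One word realises every infinitesimal derivative

Fix $N\ge n^2$. For $a=(a_1,\dots,a_{2N})$ define
$$W_a(x)=\prod_{i=1}^N (a_i\,x\,a_i^{-1})(a_{N+i}\,x^{-1}a_{N+i}^{-1}),$$
so that
$$D(a):=\partial W_a=\sum_{i=1}^N(\operatorname{Ad}a_i-\operatorname{Ad}a_{N+i}).$$
The next lemma concerns only the real group.

**Lemma 2.** *Every neighbourhood of the identity in $G^{2N}$ contains a point $c$ such that $D(c)=0$ and $D:G^{2N}\to\operatorname{End}(\mathfrak g)$ is a submersion at $c$.*

*Proof.* An $\operatorname{Ad}(G)$-invariant subspace of $\mathfrak g_{\mathbb C}$ is an ideal, so $G$ acts irreducibly on $\mathfrak g_{\mathbb C}$. By Burnside's theorem, $\operatorname{Ad}(G)$ spans $\operatorname{End}(\mathfrak g_{\mathbb C})$ over $\mathbb C$. Hence it spans $\operatorname{End}(\mathfrak g)$ over $\mathbb R$. So does $\operatorname{Ad}(U)$ for any neighbourhood $U$ of $1$: a linear form vanishing on $\operatorname{Ad}(U)$ vanishes on $\operatorname{Ad}(G)$, by analyticity and connectedness.

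Choose $b_1,\dots,b_N\in U$ such that the $\operatorname{Ad}b_i$ span $\operatorname{End}(\mathfrak g)$, and put
$$c=(b_1,\dots,b_N,b_1,\dots,b_N).$$
Then $D(c)=0$. Varying the $i$-th coordinate shows that the image of $dD_c$ contains $(\operatorname{Ad}b_i)\operatorname{ad}X$ for every $X\in\mathfrak g$. It therefore contains $A\operatorname{ad}X$ for every $A\in\operatorname{End}(\mathfrak g)$.

Taking $A$ of rank one, we see that this image contains all the maps
$$V\mapsto\lambda([X,V])\,Y\qquad(X,Y\in\mathfrak g,\ \lambda\in\mathfrak g^*).$$
The forms $V\mapsto\lambda([X,V])$ span $\mathfrak g^*$, because their common kernel is the centre of $\mathfrak g$, which is zero. So the displayed maps span $\operatorname{End}(\mathfrak g)$. ∎

**Lemma 3.**

(a) *$D(\Gamma^{2N})=M_n(\mathfrak m)$.*

(b) *For $x,y\in\Gamma$, we have $|x|\in\mathfrak m|y|$ if and only if $x=W_a(y)$ for some $a\in\Gamma^{2N}$.*

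*Proof.* (a) By Lemma 2, $D$ is open at the identity, where its value is $0$. Apply Lemma 1.

(b) The case $y=1$ is trivial. Otherwise write $y=1+tY$ with $t=|y|$. By (3), $Y_0=\operatorname{st}Y$ is a nonzero element of $\mathfrak g$.

Since $W_a(1)=1$, there is a matrix-valued real polynomial $P$ such that
$$W_a(1+sZ)=1+sP(a,Z,s)$$
for $a\in G^{2N}$, $Z\in M_d(\mathbb R)$ and $s\in\mathbb R$. It satisfies $P(a,Y_0,0)=D(a)Y_0$. Consider the real map
$$
\begin{gathered}
F:G^{2N}\times M_d(\mathbb R)\times\mathbb R\longrightarrow\mathfrak g\times M_d(\mathbb R)\times\mathbb R,\\
F(a,Z,s)=(\pi P(a,Z,s),\,Z,\,s).
\end{gathered}
$$

Let $c$ be as in Lemma 2. Since $Y_0\ne0$, the map $a\mapsto D(a)Y_0$ is a submersion at $c$. Hence $F$ is a submersion at $(c,Y_0,0)$. Moreover,
$$F(c,Y_0,0)=(0,Y_0,0)=F(1,Y_0,0).$$
As $c$ can be taken arbitrarily close to the identity, $F$ is open at $(1,Y_0,0)$.

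Apply Lemma 1, and fix the last two coordinates to be $(Y,t)$. We find that
$$a\longmapsto \pi P(a,Y,t)=t^{-1}\ell(W_a(y))$$
maps $\Gamma^{2N}$ onto $\mathfrak g(\mathfrak m)$. Since $\ell$ is injective on $\Gamma$, an element $x\in\Gamma$ has the form $W_a(y)$ exactly when $\ell(x)\in t\,\mathfrak g(\mathfrak m)$. By (3), this is equivalent to $|x|\in t\mathfrak m$. ∎

## 4. Vanishing of a derivative is definable

For $x,y\in\Gamma$, write $x\preceq y$ if $|x|=O(|y|)$. By Lemma 3(b), this relation is definable in the group:
$$x\preceq y\iff x=1\ \vee\ \neg\exists a\ \bigl(y=W_a(x)\bigr).$$
A derivative vanishes when the word is quadratically small, and commutators measure quadratic size. We write $(y,z)=yzy^{-1}z^{-1}$.

**Lemma 4.** *Let $w$ be a word and $a\in\Gamma^k$. Then $\partial w_a=0$ if and only if $\Gamma$ satisfies*
$$\forall x\ \exists y,z\ \bigl(y\preceq x\ \wedge\ z\preceq x\ \wedge\ w_a(x)\preceq (y,z)\bigr).\tag{4}$$

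*Proof.* The condition in (4) always holds for $x=1$. Let $x\neq1$ and $t=|x|$. If $y,z\preceq x$, write $y=1+tY$ and $z=1+tZ$ with $Y,Z\in M_d(\mathcal O)$. Then
$$(y,z)-1=(yz-zy)(zy)^{-1}=t^2[Y,Z](zy)^{-1},$$
so $|(y,z)|=O(t^2)$.

This order of magnitude is attained. Choose $Y_0,Z_0\in\mathfrak g$ with $[Y_0,Z_0]\neq0$, and take $y=\ell^{-1}(tY_0)$ and $z=\ell^{-1}(tZ_0)$. By (3), we have $y,z\preceq x$ and
$$\operatorname{st}\bigl(t^{-2}((y,z)-1)\bigr)=[Y_0,Z_0]\ne0.$$
Consequently, (4) says exactly that $|w_a(x)|=O(|x|^2)$ for every $x\in\Gamma$.

If $\partial w_a=0$, this holds by (2). If $\partial w_a\ne0$, choose $X\in\mathfrak g$ with $\rho=\|(\partial w_a)X\|>0$. Choose a positive infinitesimal $s$ with $s/\rho\in\mathfrak m$, and let $x=\ell^{-1}(sX)$. By (2) and (3), $|x|=O(s)$ and $|w_a(x)|=s\rho+O(s^2)$. Since $\rho/s$ is infinite, $|w_a(x)|$ is not $O(|x|^2)$. ∎

## 5. Proof of the theorem

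**The matrix ring.** By (1), each relation in the table says that the corresponding word has derivative zero. Here $a,b,c\in\Gamma^{2N}$ and $g\in\Gamma$.

| Relation | Word in $x$ |
|---|---|
| $D(a)=D(c)$ | $W_a(x)\,W_c(x)^{-1}$ |
| $D(a)+D(b)=D(c)$ | $W_a(x)\,W_b(x)\,W_c(x)^{-1}$ |
| $D(a)D(b)=D(c)$ | $W_a(W_b(x))\,W_c(x)^{-1}$ |
| $\operatorname{Ad}g-I=D(c)$ | $(g,x)\,W_c(x)^{-1}$ |

By Lemma 4, all four relations are definable in $\Gamma$. By Lemma 3(a), the map $D$ therefore interprets the non-unital ring $M_n(\mathfrak m)$ in $\Gamma$. Under this interpretation, the map $\Gamma\to M_n(\mathfrak m)$ given by $g\mapsto\operatorname{Ad}g-I$ is definable.

**The valued field and coordinates.** Fix $0\ne\varepsilon\in\mathfrak m$, and let $E_{ij}$ be the matrix units. A matrix commuting with every $\varepsilon E_{ij}$ is scalar, so the centre of $M_n(\mathfrak m)$ is $\mathfrak mI\cong\mathfrak m$.

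Every $r\in R$ is a quotient of two elements of $\mathfrak m$: take the denominator $\varepsilon/(1+r^2)$. So the usual construction of fractions interprets $R$, together with the inclusion $\mathfrak m\to R$. It also interprets
$$\mathcal O=\{r\in R:r\mathfrak m\subseteq\mathfrak m\}.$$

The entries of a matrix $A\in M_n(\mathfrak m)$ are definable too. Indeed, $A_{ij}I$ is the unique central element $S$ satisfying
$$(\varepsilon E_{1i})\,A\,(\varepsilon E_{j1})=S\,(\varepsilon E_{11})^2.$$
We have thus interpreted $(R,\mathcal O)$ in $\Gamma$ in such a way that $\operatorname{Ad}:\Gamma\to R^{n^2}$ is definable.

**Part 1.** Since $\mathfrak g$ has zero centre, $\operatorname{Ad}$ is an immersion at $1$. It is therefore injective on $\Gamma$, by Lemma 1. If $B\subseteq\Gamma^k$ is definable in $(R,\mathcal O)$, then so is its coordinatewise image $\operatorname{Ad}(B)$. The preimage of that image in $\Gamma^k$ is $B$, so $B$ is definable in $\Gamma$. The converse holds because $\Gamma$ and its multiplication are definable in $(R,\mathcal O)$.

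**Part 2.** Take any $(R,\mathcal O)$-definable injection $\theta:R\to\Gamma$. For example, fix $0\ne X\in\mathfrak g$ and put
$$\theta(r)=\ell^{-1}\!\left(\frac{\varepsilon r}{\sqrt{1+r^2}}\,X\right).$$
By part 1, the image under $\theta$ of every $(R,\mathcal O)$-definable set is definable in $\Gamma$. So $\theta$ is a definition of $(R,\mathcal O)$ in $\Gamma$, with universe $\theta(R)$.

The composite $\iota\circ\theta:R\to R^{d^2}$ is definable in $(R,\mathcal O)$ by construction. The other composite is
$$\Gamma\to\Gamma^{d^2},\qquad g\mapsto(\theta(g_{ij}))_{i,j}.$$
Its graph is definable in $(R,\mathcal O)$, hence in $\Gamma$ by part 1. Thus $(\iota,\theta)$ is a bi-interpretation. ∎

## 6. A by-product: isomorphisms

Our interpretation of $M_n(\mathfrak m)$ uses no parameters, and its formulas depend only on $N$. It is therefore respected by group isomorphisms.

**Corollary.** *Let $\Gamma_1,\Gamma_2$ arise from pairs $(G_1,R_1)$, $(G_2,R_2)$ as in the theorem, and let $\sigma:\Gamma_1\to\Gamma_2$ be a group isomorphism. Then $G_1$ and $G_2$ have the same dimension $n$. Moreover, there are a valued field isomorphism $\tau:(R_1,\mathcal O_1)\to(R_2,\mathcal O_2)$ and a matrix $T\in\mathrm{GL}_n(R_2)$ such that*
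$$\operatorname{Ad}\sigma(g)=T\,\tau(\operatorname{Ad}g)\,T^{-1}\qquad(g\in\Gamma_1).$$

*Proof.* Put $n_i=\dim G_i$, and use the same $N\ge\max(n_1^2,n_2^2)$ for both groups. Then $\sigma$ preserves the four relations in §5. It thus induces a ring isomorphism $\Phi:M_{n_1}(\mathfrak m_1)\to M_{n_2}(\mathfrak m_2)$ with
$$\Phi(\operatorname{Ad}g-I)=\operatorname{Ad}\sigma(g)-I.$$
Restricting to centres and passing to fractions gives a valued field isomorphism $\tau$. The rule $A/s\mapsto\Phi(A)/\tau(s)$, for $0\ne s\in\mathfrak m_1$, extends $\Phi$ to a $\tau$-semilinear ring isomorphism $M_{n_1}(R_1)\to M_{n_2}(R_2)$. Hence $n_1=n_2$. Every algebra automorphism of a full matrix algebra over a field is inner, which gives $T$. ∎

If the $G_i$ are compact and centreless, $\operatorname{Ad}$ identifies $G_i(R_i)$ with the Zariski closure of $\operatorname{Ad}(\Gamma_i)$ in $\mathrm{GL}_n(R_i)$. The same formula then extends $\sigma$ to an isomorphism $G_1(R_1)\to G_2(R_2)$. This recovers the Borel–Tits type theorem of [BP, §4] without classifying the fields definable in real closed valued fields.
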